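# A short proof of the Lie algebra perturbation Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the following result of Huebschmann.

**Theorem.** *Over a commutative ring containing the rationals, let $(\nabla,\pi,h)$ contract the chain complex of a differential graded Lie algebra $\mathfrak g$ onto a chain complex $M$. These data yield, naturally, an sh-Lie structure $\mathcal D$ on $M$, a Lie algebra twisting cochain $\tau\colon \mathcal S^{\mathrm c}_{\mathcal D}[sM]\to\mathfrak g$, and a contraction of the classifying coalgebra $\mathcal C[\mathfrak g]$ onto $\mathcal S^{\mathrm c}_{\mathcal D}[sM]$ whose injection is the adjoint of $\tau$.*

The proof consists in inverting two triangular operators. It also shows that the projection is a morphism of coalgebras. Over other ground rings it still produces $\mathcal D$ and $\tau$, and it produces the contraction whenever one exists for the zero bracket. This proviso cannot be dropped.

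## 1. Introduction

Our aim is to prove the Lie algebra perturbation Lemma [9, Theorem 2.1] by a direct argument. The tools are a change of coordinates and a Laplacian.

The Lemma goes back to Huebschmann and Stasheff [12], who treated a contraction onto homology. The proof in [9] has three stages. A simultaneous induction gives $\mathcal D$ and $\tau$. The ordinary perturbation Lemma, applied to a symmetrized homotopy, gives an auxiliary contraction. That contraction is then corrected so that its injection becomes the adjoint of $\tau$.

Several later proofs are known in characteristic zero. Fiorenza and Manetti [7, Theorem 4.1], and Getzler [8] following Fukaya, shorten the first stage by means of a fixed point equation for the error term. They do not construct the contraction. Manetti [15] uses a relative perturbation lemma in the tensor coalgebra and points out that his argument does not show the projection to be a chain map. Berglund [1] obtains the whole statement, with the projection a morphism of coalgebras, by extending perturbation theory to thick maps and pseudo-derivations. See also [2, §2] and [13, §4.1]; in the latter, the symmetrized homotopy is built from the coderivation extending $h$, which we use as well.

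The closest predecessor of our first step is the work of Dotsenko, Shadrin and Vallette [6]. Within their pre-Lie calculus, they explain homotopy transfer by two gauge transformations, one restricting outputs and the other inputs. Up to conventions, the first of these is the inverse of the automorphism $K$ below. This automorphism is the formal version of Kuranishi's map $x\mapsto x-\frac12h[x,x]$, cf. [14], [11]. Our second step follows the Hodge-theoretic pattern of dividing a square-zero operator by its Laplacian, which Calderbank and Diemer [3] carry out by a finite geometric series in another setting. It is an explicit instance of Dold's splitting principle [5, (2.18)].

The contribution of this paper is the resulting proof, and in particular the use of the single operator $A$ of Complement II. Its inverse gives both the projection and the homotopy. Every identity they must satisfy, including compatibility of the projection with the diagonal, is checked on two submodules on which it is immediate. The proof needs no induction on error terms, no sums over trees, no symmetrized homotopy, and no version of the ordinary perturbation Lemma.

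## 2. The statement of the Lemma

Let $R$ be a commutative ring with $1$. Chain complexes are $\mathbb Z$-graded, with differentials of degree $-1$, and $D\phi=d\phi-(-1)^{|\phi|}\phi d$. A *contraction* of $\mathfrak g$ onto $M$ consists of chain maps $\nabla\colon M\to\mathfrak g$ and $\pi\colon\mathfrak g\to M$ and an operator $h$ of degree $1$ on $\mathfrak g$ such that
$$\pi\nabla=1,\qquad Dh=1-\nabla\pi,\qquad \pi h=0,\quad h\nabla=0,\quad hh=0. \tag{2.1}$$

For a chain complex $X$, let $sX$ be its suspension, with $ds=-sd$. The *symmetric coalgebra* $\mathcal S^{\mathrm c}[sX]$ is the direct sum of the modules of symmetric tensors in $(sX)^{\otimes n}$, $n\ge0$, with the diagonal induced by deconcatenation. We call $n$ the *length*, and we filter by length $\le n$. Let $\tau_X\colon\mathcal S^{\mathrm c}[sX]\to X$ be the projection to length one, followed by $s^{-1}$. It anticommutes with the differentials.

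As in [9], we assume throughout that
$$B=\mathcal S^{\mathrm c}[sM],\qquad C=\mathcal S^{\mathrm c}[s\mathfrak g]$$
exist as cofree coaugmented cocommutative coalgebras. This is automatic when $R$ is a $\mathbb Q$-algebra or the graded modules are projective. Write $d^0$ and $d$ for their induced differentials, and put
$$t=\tau_{\mathfrak g},\qquad I=\mathcal S^{\mathrm c}[s\nabla],\qquad P=\mathcal S^{\mathrm c}[s\pi].$$
Thus $tI=\nabla\tau_M$ and $\tau_MP=\pi t$.

A *coalgebra perturbation* is a coderivation of degree $-1$ which lowers filtration and whose sum with the given differential has square zero. An *sh-Lie structure* on $M$ is a coalgebra perturbation $\mathcal D$ of $d^0$. We then write $\mathcal S^{\mathrm c}_{\mathcal D}[sM]=(B,d^0+\mathcal D)$.

Now let $\mathfrak g$ be a differential graded Lie algebra. Maps from a coaugmented differential graded cocommutative coalgebra to $\mathfrak g$ have the cup bracket $[a,b]=[\,\cdot\,,\cdot\,](a\otimes b)\Delta$. Such a map $a$ is a *Lie algebra twisting cochain* if it has degree $-1$, kills $1$, and satisfies $Da=\frac12[a,a]$. The *classifying coalgebra* is
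$$\mathcal C[\mathfrak g]=(C,Q),\qquad Q=d+\partial,$$
where $\partial$ is the coalgebra perturbation with $t\partial=\frac12[t,t]$. When $2$ is not invertible, $\frac12[a,a]$ denotes the squaring operation, as in [9].

**Theorem 2.1 (Lie algebra perturbation Lemma).** *Let $\mathfrak g$ be a differential graded Lie algebra with a contraction (2.1).*

(i) *The data determine naturally an sh-Lie structure $\mathcal D$ on $M$ and a Lie algebra twisting cochain $\tau\colon\mathcal S^{\mathrm c}_{\mathcal D}[sM]\to\mathfrak g$ such that*
$$\pi\tau=\tau_M,\qquad h\tau=0. \tag{2.2}$$
*The adjoint $\overline\tau\colon\mathcal S^{\mathrm c}_{\mathcal D}[sM]\to\mathcal C[\mathfrak g]$ is a morphism of coaugmented differential graded coalgebras.*

(ii) *If $R$ is a $\mathbb Q$-algebra, the data also determine naturally a contraction*
$$\Big(\mathcal S^{\mathrm c}_{\mathcal D}[sM]\ \underset{\Pi}{\overset{\overline\tau}{\rightleftarrows}}\ \mathcal C[\mathfrak g],\ H\Big). \tag{2.3}$$
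*In this case $\Pi$ is also a morphism of coaugmented differential graded coalgebras.*

(iii) *For arbitrary $R$, suppose that $(I,P,h_0)$ is a contraction of $(C,d)$ onto $(B,d^0)$ with $h_0$ preserving filtration. Then there is a contraction (2.3), natural in the data and $h_0$.*

Naturality refers to morphisms of differential graded Lie algebras which, together with a chain map of the complexes $M$, commute with $\nabla$, $\pi$ and $h$.

In [9] the condition on $R$ is left open. The proof there uses a homotopy $h_0$ as in (iii), so Theorem 2.1 covers every case in which that proof applies. The sequel [10] assumes $\mathbb Q\subseteq R$. We show in Section 3 that (2.3) can fail over every ring which is not a $\mathbb Q$-algebra, and that (iii) imposes the weakest possible condition on (2.1).

The constructions are as follows.

**Complement I.** *Let $K\colon C\to C$ be the morphism of coaugmented graded coalgebras with*
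$$tK=t-ht\partial .$$
*Then $K$ is invertible, and*
$$\overline\tau=K^{-1}I,\qquad \tau=t\overline\tau,\qquad \mathcal D=P\partial\overline\tau. \tag{2.4}$$
*These maps satisfy*
$$\tau=\nabla\tau_M+\tfrac12h[\tau,\tau],\qquad \tau_M\mathcal D=\tfrac12\pi[\tau,\tau]. \tag{2.5}$$

Sorted by length, (2.5) is the recursion of [9, Complement I]. Hence $\tau$ and $\mathcal D$ are the same as in that paper.

**Complement II.** *In case (ii), let $k$ be the coderivation of $C$ induced by $sx\mapsto-shx$. In case (iii), let $k=K^{-1}h_0K$. Then the operator*
$$A=Qk+kQ+\overline\tau P$$
*is invertible, and*
$$\Pi=PA^{-1},\qquad H=kA^{-1}. \tag{2.6}$$

## 3. Some prerequisites

We use three elementary facts.

**(a) Morphisms.** A morphism $F\colon\mathcal S^{\mathrm c}[sY]\to\mathcal S^{\mathrm c}[sX]$ of coaugmented graded coalgebras is determined by $f=\tau_XF$, and every map $f$ of degree $-1$ with $f(1)=0$ occurs. This is cofreeness, and $F$ is called the *adjoint* of $f$. The length $n$ component of $F$ is $(sf)^{\otimes n}\Delta^{(n)}$, where $\Delta^{(n)}$ is the iterated diagonal with $n$ factors. Consequently $F$ preserves filtration. If $X=Y$ and $f$ agrees with $\tau_X$ in length one, then $F-1$ lowers filtration.

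**(b) Coderivations.** A *coderivation along* $F$ is a homogeneous map $\xi$ with $\Delta\xi=(\xi\otimes F+F\otimes\xi)\Delta$. Iterating this identity and projecting to $(sX)^{\otimes n}$ shows that $\xi$ is determined by $\tau_X\xi$. Composing a coderivation with coalgebra morphisms on either side gives a coderivation along their composite.

**(c) Triangular operators.** Let $A_0$ be a length-preserving linear automorphism of $C$, and suppose that $A-A_0$ lowers filtration. Then $A$ has the inverse
$$A^{-1}=\sum_{n\ge0}(1-A_0^{-1}A)^nA_0^{-1},$$
the sum being finite on each element. Moreover, $A^{-1}-A_0^{-1}$ lowers filtration.

The rest of this section concerns the hypotheses of Theorem 2.1 and is not used in its proof.

*Some hypothesis is needed for (2.3).* The obstruction is the classical one from divided powers, cf. [4]. Suppose that the prime $p$ is not invertible in $R$. Let $\mathfrak g$ be abelian, with $s\mathfrak g$ free on $x$ of degree $2$ and $y$ of degree $3$, and with $dy=x$. Then $\mathfrak g$ contracts onto $M=0$, and the differential of $\mathcal C[\mathfrak g]$ preserves length. The symmetric tensors of length $p$ and degree $2p+1$ are the multiples of
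$$z=\sum_{i+j=p-1}x^{\otimes i}\otimes y\otimes x^{\otimes j},$$
and $dz=p\,x^{\otimes p}$. So the cycle $x^{\otimes p}$ is not a boundary, and $\mathcal C[\mathfrak g]$ does not contract onto $\mathcal S^{\mathrm c}[0]=R$.

*The hypothesis of (iii) holds as soon as (2.3) exists for the abelian structure on $\mathfrak g$.* For that structure $\partial=0$ and $\overline\tau=I$, so (2.3) makes $\ker P\cong C/IB$ contractible. Since $d$ preserves length, the length-preserving component $u$ of a contracting homotopy of $\ker P$ still satisfies $du+ud=1$. It follows that $dud=d$ and $du^2=u^2d$, so $udu$ is a contracting homotopy of square zero. Take $h_0=udu$ on $\ker P$ and $h_0=0$ on $IB$.

## 4. The key step

The following identity says that, after the change of coordinates $K$, all brackets take their values in $\nabla M$.

**Lemma 4.1.** *The morphism $K$ is invertible, $K^{\pm1}-1$ lowers filtration, and*
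$$d\,tK+tKQ=\nabla\pi\,t\partial. \tag{4.1}$$

*Proof.* The first two claims follow from (a) and (c), since $t\partial$ vanishes in length $\le1$. In the complex $\operatorname{Hom}(\mathcal C[\mathfrak g],\mathfrak g)$ we have $Dt=dt+tQ=t\partial$. Thus $t\partial$ is a cycle, and
$$D(tK)=D(t-ht\partial)=(1-Dh)\,t\partial=\nabla\pi\,t\partial.\qquad\square$$

Define $\overline\tau$, $\tau$ and $\mathcal D$ by (2.4). The equation $tK\overline\tau=tI$ reads
$$\tau=\nabla\tau_M+ht\partial\overline\tau. \tag{4.2}$$
Applying $\pi$ and $h$ gives (2.2). Hence $\tau_MP\overline\tau=\pi\tau=\tau_M$, and (a) yields
$$P\overline\tau=1. \tag{4.3}$$
By (b), $\mathcal D=P\partial\overline\tau$ is therefore a coderivation of $B$. It lowers filtration because $\partial$ does.

Put $Q_M=d^0+\mathcal D$. Composing (4.1) with $\overline\tau$, we find
$$tKQ\overline\tau=-d\nabla\tau_M+\nabla\tau_MP\partial\overline\tau=\nabla\tau_M(d^0+\mathcal D)=tIQ_M .$$
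Both $KQ\overline\tau$ and $IQ_M$ are coderivations along $I$, so they coincide by (b). That is,
$$Q\overline\tau=\overline\tau Q_M. \tag{4.4}$$
It follows that $Q_M^2=P\overline\tau Q_M^2=PQ^2\overline\tau=0$. Thus $\mathcal D$ is an sh-Lie structure and $\overline\tau$ is a morphism of differential graded coalgebras. Consequently
$$D\tau=(Dt)\overline\tau=t\partial\overline\tau=\tfrac12[t,t]\overline\tau=\tfrac12[\tau,\tau],$$
so $\tau$ is a twisting cochain. Substituting $t\partial\overline\tau=\frac12[\tau,\tau]$ in (4.2) and in $\tau_M\mathcal D=\pi t\partial\overline\tau$ gives (2.5). This proves Complement I and assertion (i), apart from naturality, which is treated below.

## 5. The proof of the Lemma, concluded

**Lemma 5.1.** *Let $k$ be an operator of degree $1$ on $C$ with $kk=0$ and $k\overline\tau=0$. Put $L=Qk+kQ$, and suppose that $A=L+\overline\tau P$ is invertible. Then $\Pi=PA^{-1}$ and $H=kA^{-1}$ define a contraction (2.3). If $k$ is a coderivation, then $\Pi$ is a morphism of coaugmented coalgebras.*

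*Proof.* The Laplacian $L$ commutes with $Q$ and $k$, since both have square zero. By (4.4), $L\overline\tau=0$. In view of (4.3), this gives $A\overline\tau=\overline\tau$ and $A(1-\overline\tau P)=L$. Applying $PA^{-1}$ and $kA^{-1}$ to these two equations, we obtain
$$\Pi\overline\tau=1,\qquad H\overline\tau=0,\qquad \Pi L=0,\qquad HL=k. \tag{5.1}$$
Since $A$ is onto, $C=\overline\tau B+LC$. Hence a linear map $\phi$ on $C$ is zero as soon as $\phi\overline\tau=0$ and $\phi L=0$. From (4.4) and (5.1) we read off:

| $\phi$ | $\phi\overline\tau$ | $\phi L$ |
|---|---|---|
| $\Pi Q-Q_M\Pi$ | $Q_M-Q_M=0$ | $\Pi LQ=0$ |
| $QH+HQ+\overline\tau\Pi-1$ | $\overline\tau-\overline\tau=0$ | $Qk+kQ-L=0$ |
| $\Pi k$ | $0$ | $\Pi Lk=0$ |
| $Hk$ | $0$ | $HLk=kk=0$ |

The first two rows say that $\Pi$ is a chain map and that $DH=1-\overline\tau\Pi$. The last two give $\Pi H=0$ and $HH=0$, because $H=kA^{-1}$. Together with (5.1), these are all the identities of a contraction.

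If $k$ is a coderivation, so is $L$. Then $\Delta\Pi$ and $(\Pi\otimes\Pi)\Delta$ both give $\Delta$ when composed with $\overline\tau$, and both give $0$ when composed with $L$. Hence they are equal. The same test shows that $\Pi$ preserves the counit, and $\Pi(1)=\Pi\overline\tau(1)=1$. $\square$

It remains to check the hypotheses of Lemma 5.1 for the operators $k$ of Complement II. In both cases $k$ preserves filtration. We write $\equiv$ for equality modulo operators that lower filtration. Thus $Q\equiv d$ and, by Lemma 4.1, $\overline\tau P\equiv IP$.

*Case (ii).* Here $tk=-ht$. Since $k$ is odd, $kk$ is a coderivation, and $tkk=hht=0$. Likewise $k\overline\tau$ is a coderivation along $\overline\tau$, and $tk\overline\tau=-h\tau=0$. By (b), $kk=0$ and $k\overline\tau=0$. Furthermore,
$$A\equiv A_0:=dk+kd+IP .$$
By (2.1), $dk+kd$ is the coderivation induced by the projection of $s\mathfrak g=s\nabla M\oplus s\ker\pi$ onto its second summand. Decompose $C$ according to the number $r$ of tensor factors lying in $s\ker\pi$; this is possible because permutations preserve $r$. Then $dk+kd$ is multiplication by $r$, and $IP$ is the projection onto the summand $r=0$. So $A_0$ is multiplication by $\max(r,1)$, which is invertible over a $\mathbb Q$-algebra. By (c), $A$ is invertible.

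*Case (iii).* Here $kk=K^{-1}h_0h_0K=0$ and $k\overline\tau=K^{-1}h_0I=0$. Moreover
$$A\equiv dh_0+h_0d+IP=1,$$
so $A$ is invertible by (c).

*Naturality.* A morphism of the data induces morphisms of the symmetric coalgebras. By (a) and (b), these intertwine $d$, $\partial$, $I$, $P$ and $K$, and also $k$ in case (ii). In case (iii) they are required to intertwine $h_0$, and so they again intertwine $k$. They therefore intertwine $A$ and all the maps in (2.4) and (2.6).

This completes the proof of Theorem 2.1 and of its two Complements. $\square$

**Remark 5.2.** The formula $t\partial=\frac12[t,t]$ served only to express the result in terms of cup brackets. The same proof constructs $\mathcal D$ and the contraction (2.3) for any coalgebra perturbation $\partial$, that is, for any sh-Lie algebra $\mathfrak g$.

**Remark 5.3.** In case (ii), our contraction is the one given by the usual perturbation series. The operator $A_0$ commutes with $d$ and $k$. Put $h_0=kA_0^{-1}$ and
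$$L'=Qh_0+h_0Q=1-IP+\partial h_0+h_0\partial .$$
Since $h_0\overline\tau$, $\Pi h_0$ and $Hh_0$ vanish, we have $L'\overline\tau=0$, $\Pi L'=0$ and $HL'=h_0$. The first equation says that $(1+h_0\partial)\overline\tau=I$, whence $\Pi I=1$ and $HI=0$. The three equations therefore amount to
$$\overline\tau=(1+h_0\partial)^{-1}I,\qquad \Pi=P(1+\partial h_0)^{-1},\qquad H=h_0(1+\partial h_0)^{-1}.$$
This recovers the fact, known from [1] (see also [2]), that the first two series are morphisms of coalgebras.
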